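\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Finite coverings and symplectic fillability]{Finite coverings of contact $3$-manifolds and \\ symplectic fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that symplectic fillability obeys no law under finite coverings of contact $3$-manifolds. Given a finite group $G$ and any conjugation invariant set $\F$ of subgroups, we construct a free action of $G$ on a universally tight, hyperbolic contact $3$-manifold whose quotient by a subgroup $H$ is Stein fillable if $H\in\F$ and is not even weakly fillable otherwise. We also determine which sets of subgroups occur as those whose actions extend over a filling, and we give Stein fillable real contact $3$-manifolds whose real structure extends over no symplectic filling. The proofs use positive factorizations in mapping class groups.
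\end{abstract}


\maketitle

\section{Introduction.}

Let $M$ be a closed, connected, oriented $3$-manifold. By a \textit{contact structure} on $M$ we mean a co-oriented plane field $\xi=\ker\alpha$ with $\alpha\wedge d\alpha>0$. A \textit{weak filling} of $(M,\xi)$ is a compact, connected symplectic $4$-manifold $(W,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. A \textit{Stein filling} is a Stein domain bounded by $M$ whose field of complex tangencies along $M$ is $\xi$. A Stein filling gives a weak filling, and a weakly fillable contact structure is tight by the theorem of Eliashberg and Gromov (see \cite{El1}).

Contact structures pull back to covering spaces. Tightness descends from a covering to its base but need not ascend, and $\xi$ is called \textit{universally tight} if its pull-back to the universal covering is tight. For fillability neither direction is clear. A covering of $M$ need not extend over a filling of $M$, and the deck transformations need not extend over a filling of the covering. Thus we have the following problem: how are the fillability properties of the finite coverings of a contact $3$-manifold related to each other?

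Several examples are known. Gompf \cite{Go} found Stein fillable contact structures with overtwisted finite coverings, and Fossati \cite{Fo} studied this phenomenon for lens spaces. In the universally tight case, Eliashberg \cite{El2} showed that the Stein fillable $3$-torus has finite coverings with no strong filling. These coverings are still weakly fillable by Giroux \cite{Gi1}. Bowden \cite{Bo} raised the question of Stein fillability for fiberwise coverings of other unit cotangent bundles. Baldwin and Etnyre \cite{BE} constructed universally tight contact structures on hyperbolic manifolds with no weak filling. As for branched coverings, Harvey, Kawamuro and Plamenevskaya \cite{HKP} showed that the cyclic ones along quasipositive braids are Stein fillable, and the recent preprint \cite{Pre} obtains Stein fillable ones along transverse knots which are not quasipositive. To our knowledge, however, it has not been known whether a contact $3$-manifold without weak fillings can have a Stein fillable unbranched finite covering, or whether a universally tight Stein fillable one can have a finite covering without weak fillings.

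In this article we solve the problem by showing that every pattern occurs.

\begin{theorem}\label{thm: finite}
Let $G$ be a finite group and $\F$ any set of subgroups of $G$ which is invariant under conjugation. Then there exist a closed hyperbolic $3$-manifold $M$, a universally tight contact structure $\xi$ on $M$, and a free action of $G$ on $(M,\xi)$ such that the contact manifold $M/H$ is Stein fillable for every $H\in\F$ and is not weakly fillable for every other subgroup $H$.
\end{theorem}

\begin{remark}
Conjugate subgroups have contactomorphic quotients, so the assumption on $\F$ is necessary. The case $G=\Z/2$ already answers both questions above.
\end{remark}

Our construction in fact controls infinitely many coverings at once. Let $G$ be a finitely generated group, and let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\geq 1$, be pairs of finite, possibly empty, subsets of $G$. We call a subgroup $H$ of $G$ \textit{forbidden} if
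\[
X_i\subset H' \quad\text{and}\quad Y_i\cap H'=\emptyset
\]
for some $i$ and some conjugate $H'$ of $H$.

\begin{theorem}\label{thm: general}
There exist a closed hyperbolic $3$-manifold $M$, a universally tight contact structure $\xi$ on $M$, and a surjection $\rho:\pi_1(M)\to G$ with the following properties. For a subgroup $H$ of finite index, let $(M_H,\xi_H)$ be the covering associated with $\rho^{-1}(H)$.
\begin{enumerate}
\item If $H$ is forbidden, then $(M_H,\xi_H)$ is not weakly fillable.
\item If $H$ is not forbidden, then $(M_H,\xi_H)$ has a Stein filling $W_H$. When all the $Y_i$ are empty, $W_H$ can be chosen so that $\rho:\pi_1(M_H)\to H$ factors through $\pi_1(W_H)$.
\end{enumerate}
\end{theorem}

The proof plays two known mechanisms against each other. The first comes from the arbitrarily long factorizations of Baykur and Van Horn-Morris \cite{BV} and Dalyan, Korkmaz and Pamuk \cite{DKP}: a fixed product of right-handed Dehn twists can absorb any number of left-handed twists along a non-separating curve. The second is the obstruction used by Baldwin and Etnyre \cite{BE}, who cap off a boundary component of a page to reach an overtwisted structure. We apply it through the following result, which builds on work of Eliashberg \cite{El3}.

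\begin{theorem}[Wendl {\cite[Theorem 5]{W2}}]\label{thm: cap}
Let $(\widehat\Sigma,\widehat\varphi)$ be obtained from an open book decomposition $(\Sigma,\varphi)$ by gluing disks to some, but not all, boundary components of $\Sigma$ and extending $\varphi$ by the identity. If the contact structure supported by $(\Sigma,\varphi)$ is weakly fillable, then so is the one supported by $(\widehat\Sigma,\widehat\varphi)$.
\end{theorem}

What is new is a monodromy for which the stabilizer of a sheet of a covering decides which of the two mechanisms acts in that sheet. Theorem \ref{thm: general} has the following consequences.

\begin{corollary}\label{cor: cyclic}
Let $A$ be a finite or cofinite set of positive integers. Then there is a universally tight, hyperbolic contact $3$-manifold $M$ with a surjection $\pi_1(M)\to\Z$ whose $d$-fold cyclic covering is Stein fillable for $d\in A$ and is not weakly fillable for $d\notin A$.
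\end{corollary}

We say that a group action on $(M,\xi)$ is \textit{fillable} if it extends to a symplectic action on some weak filling.

\begin{corollary}\label{cor: equivariant}
Let $\F$ be a non-empty set of subgroups of a finite group $G$. There is an action of $G$ on a contact $3$-manifold for which $\F$ is the set of subgroups with fillable action if and only if $\F$ is closed under conjugation and under taking subgroups. In that case the action can be chosen to be free, and so that the action of each $H\in\F$ extends to a free holomorphic action on a Stein filling.
\end{corollary}

Finally we consider symmetries which reverse the co-orientation. A \textit{real contact $3$-manifold} $(M,\xi,\iota)$ carries an involution $\iota$ with $\iota^*\alpha=-\alpha$ for a contact form $\alpha$ of $\xi$. \"Ozt\"urk and Salepci \cite{OS1} found a real open book decomposition which bounds Lefschetz fibrations but no real one. Their result concerns one fixed page and does not exclude other real fillings. We exclude all of them.

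\begin{theorem}\label{thm: real}
There are infinitely many Stein fillable real contact $3$-manifolds $(M,\xi,\iota)$ such that, for every weak filling $W$ of $(M,\xi)$, the involution $\iota$ does not extend even to a continuous map $W\to W$.
\end{theorem}

Section 2 collects the facts that we need about mapping class groups and open book decompositions. In Section 3 we first explain how left-handed twists are absorbed, then construct the monodromy and examine its lifts, and finally prove the statements above. From now on coverings are unbranched, and group actions preserve the co-orientation except in Theorem \ref{thm: real}. We refer the reader to \cite{FM} for mapping class groups and to \cite{Gi2} for open book decompositions.

\section{Preliminaries.}

\subsection{Mapping class groups.}

Let $\Sigma$ be a compact, connected, oriented surface with non-empty boundary and negative Euler characteristic. We write $\Mod(\Sigma)$ for its mapping class group relative to the boundary and compose from right to left. A \textit{curve} is a simple closed curve, and it is \textit{essential} if it neither bounds a disk nor is parallel to the boundary. The right-handed Dehn twist along $z$ is denoted by $t_z$, and the geometric intersection number by $\ii(\cdot,\cdot)$. We have $ft_zf^{-1}=t_{f(z)}$ and
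\begin{equation}\label{eq: braid}
t_zt_{z'}(z)=z' \quad\text{if } \ii(z,z')=1 .
\end{equation}
For $k\geq0$ we also have the inequality \cite[Proposition 3.4]{FM}
\begin{equation}\label{eq: twist}
\ii(t_x^k(z),z')\geq k\,\ii(z,x)\,\ii(x,z')-\ii(z,z').
\end{equation}

Two curves $x$, $x'$ \textit{fill} if $\ii(z,x)+\ii(z,x')>0$ for every essential curve $z$. In this case, by compactness of the space of projective measured laminations, for each curve $z'$ there is a constant $C$ such that
\begin{equation}\label{eq: fill}
\ii(z,z')\leq C\,(\ii(z,x)+\ii(z,x')) \quad\text{for all curves } z .
\end{equation}
A mapping class is \textit{pseudo-Anosov} if it is freely isotopic to a pseudo-Anosov map. For the surfaces of genus at least two that we consider, this holds if and only if no essential curve has a finite orbit up to isotopy. If $\theta$ is pseudo-Anosov and $z$, $z'$ are essential, then $\theta^p(z)$ and $z'$ fill for all large $p$.

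The next lemma is a variant of results of Long and Morton \cite{LM} and Fathi \cite{Fa}.

\begin{lemma}\label{lem: pA}
Suppose that $\Sigma$ has genus at least two. Let $f,\theta\in\Mod(\Sigma)$ with $\theta$ pseudo-Anosov, and let $b$ be an essential curve. Then there are positive integers $p,k,\ell$ such that $ft_x^kt_b^\ell$ is pseudo-Anosov, where $x=\theta^p(b)$.
\end{lemma}

\begin{proof}
Choose $p$ so that $x$ and $f^{-1}(b)$ fill and $\ii(x,b)>0$. If $z$ is essential and $\ii(z,f^{-1}(b))=0$, then $\ii(z,x)>0$, and \eqref{eq: twist} and \eqref{eq: fill} give $\ii(t_x^k(b),z)\geq(k-C)\,\ii(z,x)$ with $C$ independent of $z$ and $k$. Fix $k>C$ and put $h=ft_x^k$. Then $t_x^k(b)$ and $f^{-1}(b)$ fill, hence so do $h(b)$ and $b$.

Put $\varphi=ht_b^\ell$, $U(z)=\ii(z,h(b))$ and $V(z)=\ii(z,b)$. Then $U(\varphi(z))=V(z)$. Since $\ii(b,h^{-1}(b))\geq1$, the same two inequalities give
\[
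V(\varphi(z))=\ii(t_b^\ell(z),h^{-1}(b))\geq \ell\,V(z)-C'(U(z)+V(z))
\]
with $C'$ independent of $z$ and $\ell$. Suppose that an essential curve has a finite $\varphi$-orbit. The sums of $U$ and of $V$ over this orbit have a common value $S$, and $S>0$ because $h(b)$ and $b$ fill. Summing the inequality, we get $S\geq(\ell-2C')S$. Hence $\varphi$ is pseudo-Anosov for $\ell>2C'+1$.
\end{proof}

For a boundary component $\delta$, let $c(f,\delta)$ be the \textit{fractional Dehn twist coefficient} of $f\in\Mod(\Sigma)$. We use it only through the following properties (see \cite{HKM} and \cite[Section 4]{IK}) and Theorem \ref{thm: hyp} below.
\begin{enumerate}
\item[(C1)] $c(f^k,\delta)=k\,c(f,\delta)$, and $|c(fg,\delta)-c(f,\delta)-c(g,\delta)|\leq1$.
\item[(C2)] If $f$ is a product of powers of twists along disjoint curves, then $c(f,\delta)$ is the sum of the exponents of those curves which are parallel to $\delta$.
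\item[(C3)] If $(\Sigma,f)$ supports a tight contact structure, then $c(f,\delta)\geq0$ for all $\delta$. The inequalities are strict if $f$ is moreover pseudo-Anosov.
\end{enumerate}

\subsection{Open book decompositions and their coverings.}\label{sec: OB}

We write $M(\Sigma,\varphi)$ for the contact $3$-manifold supported by the open book decomposition with page $\Sigma$ and monodromy $\varphi$. The inclusion of a page induces a surjection on fundamental groups.

Suppose that $\varphi$ is a product of right-handed twists along homologically non-trivial curves. Then the total space $W$ of the Lefschetz fibration over the disk with these vanishing cycles is a Stein filling of $M(\Sigma,\varphi)$ (see \cite{LP}, \cite{AO} and \cite{Pl}), and $\pi_1(W)$ is the quotient of $\pi_1(\Sigma)$ by the normal closure of the vanishing cycles. By the chain relation, a right-handed twist along a null-homologous curve is a product of right-handed twists along non-separating curves. In particular (C3) applies to every product of right-handed twists.

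\begin{theorem}[Ito and Kawamuro {\cite[Theorem 8.3]{IK}}; Colin and Honda \cite{CH}, see also {\cite[Theorem 4.5]{BE}}]\label{thm: hyp}
If $\varphi$ is pseudo-Anosov and $c(\varphi,\delta)>4$ for every boundary component $\delta$, then $M(\Sigma,\varphi)$ is hyperbolic and universally tight.
\end{theorem}

The following result is needed only for Theorem \ref{thm: real}.

\begin{theorem}[Wendl {\cite[Theorem 1]{W1}}, Niederkr\"uger and Wendl {\cite[Theorem 2]{NW}}]\label{thm: planar}
If $\Sigma$ has genus zero, then every weak filling of $M(\Sigma,\varphi)$ is, after a deformation, a blow-up of a positive Lefschetz fibration over the disk which has homologically non-trivial vanishing cycles and induces the given open book decomposition on the boundary, up to isotopy.
\end{theorem}

\begin{definition}
Let $\rho:\pi_1(\Sigma)\to G$ be a homomorphism. A curve is \textit{$\rho$-trivial} if it represents an element of $\ker\rho$. We denote by $\Gamma_\rho$ the subgroup of $\Mod(\Sigma)$ generated by the twists along $\rho$-trivial curves.
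\end{definition}

The twist $t_z$ changes a loop only by inserting copies of $z^{\pm1}$. Hence $\Gamma_\rho$ preserves the set of $\rho$-trivial curves.

Assume that $\rho$ is surjective, and let $\Sigma_H\to\Sigma$ be the covering associated with $\rho^{-1}(H)$. Each component of the preimage of a $\rho$-trivial curve $z$, called a \textit{lift} of $z$, maps homeomorphically to $z$. For a word $f$ in twists along $\rho$-trivial curves, let $\widetilde f$ be obtained by replacing each $t_z$ by the product of the twists along all the lifts of $z$.

\begin{lemma}\label{lem: lift}
Let $\varphi$ be such a word and $M=M(\Sigma,\varphi)$. Then $\rho$ factors through $\pi_1(M)$. For $H$ of finite index, the contact covering $M_H$ associated with $\rho^{-1}(H)$ is $M(\Sigma_H,\widetilde\varphi)$.
\end{lemma}

\begin{proof}
For any subgroup $H$, the diffeomorphism $\widetilde\varphi$ covers $\varphi$ and is the identity near the boundary. Thus we get a covering of mapping tori, which extends over the neighborhoods of the bindings as $\partial\Sigma_H\times D^2\to\partial\Sigma\times D^2$. The result is a covering of $M$ which restricts to $\Sigma_H\to\Sigma$ over a page. Taking $H$ trivial, we see that a loop in $\Sigma$ which is contractible in $M$ lies in $\ker\rho$. Since $\pi_1(\Sigma)\to\pi_1(M)$ is onto, $\rho$ factors as claimed and the covering is $M_H$. A contact form adapted to $(\Sigma,\varphi)$ pulls back to one adapted to $(\Sigma_H,\widetilde\varphi)$.
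\end{proof}

\section{Main Results.}

\subsection{Absorbing left-handed Dehn twists}

Fix a surface $\Sigma$ and a homomorphism $\rho$ on $\pi_1(\Sigma)$, possibly the trivial one. Call a curve \textit{admissible} if it is $\rho$-trivial and homologically non-trivial. For $f,g\in\Gamma_\rho$ we write $f\succeq g$ if $fg^{-1}$ is a product, possibly empty, of right-handed twists along admissible curves. This relation is transitive. Since $\Gamma_\rho$ preserves the admissible curves, it is invariant under multiplication on both sides. Hence inequalities can be multiplied, and deleting a right-handed admissible twist from a word makes it smaller.

The following lemma restates the idea behind the long factorizations of \cite{BV}, \cite{DKP} and \cite{BMV}. A version for the boundary twist is used in \cite{Pre}.

\begin{lemma}\label{lem: absorb}
Let $Q$ be a surface of genus two with one boundary component. There are a non-separating curve $b\subset Q$ and a product $\psi$ of right-handed twists along non-separating curves in $Q$ such that
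\[
\psi\succeq t_b^m\quad\text{for all } m\geq0
\]
whenever $Q$ is embedded in $\Sigma$, preserving the orientation, with $\rho$ trivial on $\pi_1(Q)$.
\end{lemma}

\begin{proof}
All non-separating curves in $Q$ are admissible. Take a chain $b_1,b_2,b_3,b_4$ in $Q$ and put $b=b_2$. A regular neighborhood of $b_1\cup b_2\cup b_3$ has two boundary curves $b_+$ and $b_-$, each of which meets $b_4$ once. The chain relation gives
\[
t_{b_+}t_{b_-}=(t_{b_1}t_{b_2}t_{b_3})^4\succeq t_{b_2}t_{b_3}t_{b_1}.
\]
Thus $T=t_{b_+}t_{b_-}t_{b_1}^{-1}t_{b_3}^{-1}$ satisfies $T\succeq t_b$. Its four factors commute.

By repeated use of \eqref{eq: braid} we find products $\psi_+$ and $\psi_-$ of right-handed twists along non-separating curves in $Q$ with $\psi_+(b_+)=b_1$ and $\psi_-(b_-)=b_3$. Then $t_{b_1}^m\psi_+=\psi_+t_{b_+}^m\succeq t_{b_+}^m$, that is, $\psi_+\succeq t_{b_1}^{-m}t_{b_+}^m$. Similarly $\psi_-\succeq t_{b_3}^{-m}t_{b_-}^m$. Therefore $\psi=\psi_+\psi_-$ satisfies $\psi\succeq T^m\succeq t_b^m$.
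\end{proof}

\begin{lemma}\label{lem: move}
Let $z$ and $z'$ be admissible curves meeting transversely in one point. If $f\succeq t_z^m$, then $t_zt_{z'}f\succeq t_{z'}^m$.
\end{lemma}

\begin{proof}
By \eqref{eq: braid}, $t_zt_{z'}f\succeq t_zt_{z'}t_z^m=t_{z'}^mt_zt_{z'}\succeq t_{z'}^m$.
\end{proof}

\subsection{Construction of the monodromy}\label{sec: construction}

Let $G$ and $(X_i,Y_i)$ be as in Theorem \ref{thm: general}, and let $K_i$ be the subgroup generated by $X_i$. Choose disjoint finite intervals of integers $J_0,J_1,\dots,J_n$, each with at least two elements. Let $J$ be their union and put $u_i=\min J_i$. If the intervals are long enough, we can choose a \textit{label} $g_j\in G$ for each $j\in J$ so that
\begin{itemize}
\item for each $i$, we have $g_{u_i}=g_{u_i+1}=1$, and the product of the labels of $J_i$ in increasing order is $1$,
\item for $i\geq1$, the labels of $J_i$ generate $K_i$, and
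\item the labels of $J_0$ generate $G$, and each $y\in Y_1\cup\dots\cup Y_n$ is equal to $g_{j(y)}$ for some $j(y)\in J_0$.
\end{itemize}

\subsubsection*{The page}
Take a large round disk in $\R^2$. For each $j\in J$ remove the open disks of radius $1/10$ centered at $(j,1)$ and $(j,-1)$, and call their boundary circles $p_j$ and $q_j$ respectively. Glue the surface $Q$ of Lemma \ref{lem: absorb} to the outer boundary. The result is our page $\Sigma$.

Let $e_j$ be the vertical segment from $p_j$ to $q_j$ and $E=\bigcup_j e_j$. To a loop based in $Q$ assign the product, in order, of one factor $g_j$ for each crossing of $e_j$ from left to right and one factor $g_j^{-1}$ for each crossing from right to left. This defines a homomorphism $\rho:\pi_1(\Sigma)\to G$. It is surjective because $\Sigma-E$ is connected.

\subsubsection*{The curves}
Fix a curve $b^*\subset Q$ meeting $b$ once. All bands below are thin and avoid $E$ and $b$.

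For $0\leq i\leq n$, let $a_i$ be the boundary of the rectangle
\[
[\min J_i-2/5,\ \max J_i+2/5]\times[0,2],
\]
and let $P_i$ be the part of $\Sigma$ inside it. Thus $P_i$ is a planar surface bounded by $a_i$ and the $p_j$ with $j\in J_i$. The curves $a_i$ are disjoint and essential. They are $\rho$-trivial, since $a_i$ crosses the arcs $e_j$ with $j\in J_i$ once each and in order. Let $\mu_i\subset P_i$ be the horizontal segment at height $1$ from $p_{u_i}$ to $p_{u_i+1}$.

For $j\in J_i$, let $d_j$ be the boundary of $[j-1/5,j+1/5]\times[-3/2,3/2]$. Let $\beta_j$ be a band sum of $d_j$ and $b^*$ along a band running straight down from $d_j$ to $Q$. Then
\begin{enumerate}
\item[(B)] $\beta_j$ is disjoint from $E$, meets $b$ once, and meets $a_i$ in two points, one just before and one just after $a_i$ crosses $e_j$.
\end{enumerate}

For $i\geq1$ and $y\in Y_i$, take the circles of radius $1/5$ concentric with $p_{u_i+1}$ and with $q_{j(y)}$. Join them by a band which leaves the first circle to the right, runs down the vertical line through $(u_i+13/10,0)$ to height $-2$, and reaches the second circle from below. Join the resulting curve to $b^*$ by a band running down to $Q$. We obtain a curve $\gamma=\gamma_{i,y}$ such that
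\begin{enumerate}
\item[(G)] $\gamma$ meets $b$ once and $\mu_i$ once. It meets $E$ in exactly two points, one on $e_{u_i+1}$, whose label is $1$, and one on $e_{j(y)}$, whose label is $y$.
\end{enumerate}
Put $a_{i,y}=t_\gamma(a_i)$, and let $s_{i,y}$ be the boundary of a regular neighborhood of $\gamma\cup b$. The curve $s_{i,y}$ represents a commutator of $\gamma$ and $b$, so it is null-homologous and $\rho$-trivial. The curve $a_{i,y}$ is homologous to $a_i$, because $a_i$ separates. It is also $\rho$-trivial. Indeed, $\rho$ extends to the surface in which $p_{u_i+1}$ is capped off, and there $\gamma$ can be isotoped off $a_i$, so that $a_{i,y}$ becomes isotopic to $a_i$.

\begin{lemma}\label{lem: theta}
Some product $\theta$ of right-handed twists along non-separating $\rho$-trivial curves is pseudo-Anosov.
\end{lemma}

\begin{proof}
We first check that each essential curve $z$ has positive intersection number with some $\rho$-trivial curve. The curves $d_j$ are $\rho$-trivial, so assume that $\ii(z,d_j)=0$ for all $j$. They cut $\Sigma$ into pairs of pants and a surface $\Sigma'$ of genus two which misses $E$. If $z$ is an essential curve of $\Sigma'$, then it meets another curve of $\Sigma'$ essentially, and that curve is $\rho$-trivial. Otherwise $z$ is isotopic to some $d_j$, say with $j\in J_i$. Take $j'\neq j$ in $J_i$. The circle $p_j$ lies inside both $d_j$ and $a_i$, the circle $q_j$ only inside $d_j$, the circle $p_{j'}$ only inside $a_i$, and $q_{j'}$ inside neither. This is impossible for disjoint separating curves, so $\ii(d_j,a_i)>0$.

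It follows from \eqref{eq: twist} that every essential curve has an infinite $\Gamma_\rho$-orbit. By Ivanov's theorem \cite{Iv}, an infinite irreducible group of free isotopy classes contains a pseudo-Anosov element. So there is a pseudo-Anosov $h\in\Gamma_\rho$. For large $p$, the curves $b$ and $b'=h^p(b)$ fill, and both are non-separating and $\rho$-trivial. In Thurston's construction \cite[Theorem 14.1]{FM} the element $\theta=t_b^3t_{b'}^3$ has trace $2-9\,\ii(b,b')^2<-2$, so it is pseudo-Anosov.
\end{proof}

\subsubsection*{The monodromy}
For $i\geq1$, $j\in J_i$ and $y\in Y_i$, put
\[
w_j=t_{\beta_j}t_{a_i}t_bt_{\beta_j}\psi,\qquad v_{i,y}=t_{a_{i,y}}^m t_{s_{i,y}} .
\]
With the two products taken in any fixed order, we define
\begin{equation}\label{eq: phi}
\varphi=\theta^N\Bigl(\prod_{j\in J-J_0}w_j^3\Bigr)\Bigl(\prod_{i\geq1,\ y\in Y_i}v_{i,y}\Bigr)\,t_{a_1}^{-m}\cdots t_{a_n}^{-m}\ t_x^kt_b^\ell .
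\end{equation}
The parameters are chosen as follows. First, using (C3), choose $N$ with $N\,c(\theta,\delta)>7$ for all boundary components $\delta$. Next, write out $\theta$ and $\psi$ as words, and let $L$ be the number of factors in \eqref{eq: phi}, where each of $t_{a_{i,y}}^m$, $t_{a_i}^{-m}$, $t_x^k$ and $t_b^\ell$ counts as one factor and every other factor is a single twist. The number $L$ does not depend on $m$, $x$, $k$ or $\ell$. Put $m=2L$. Finally, by Lemma \ref{lem: pA}, choose $x=\theta^p(b)$ and $k,\ell>0$ so that $\varphi$ is pseudo-Anosov. The curve $x$ is non-separating and $\rho$-trivial.

All the curves in \eqref{eq: phi} are $\rho$-trivial, so Lemma \ref{lem: lift} applies to $M=M(\Sigma,\varphi)$.

\begin{proposition}\label{prop: hyp}
The contact manifold $M$ is hyperbolic and universally tight.
\end{proposition}

\begin{proof}
We have $\varphi=\theta^Nf_1f_2f_3$, where $f_1$ and $f_3$ are products of right-handed twists and $f_2=t_{a_1}^{-m}\cdots t_{a_n}^{-m}$. For each $\delta$, the coefficients of $f_1$ and $f_3$ are non-negative by (C3), and that of $f_2$ is zero by (C2). Hence $c(\varphi,\delta)\geq N\,c(\theta,\delta)-3>4$ by (C1), and Theorem \ref{thm: hyp} applies.
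\end{proof}

\subsection{Fillability of the coverings}

Let $H$ be a subgroup of finite index in $G$. The covering $\Sigma_H$ is made of copies of $\Sigma-E$, called \textit{sheets}, indexed by the cosets $\sigma\in H\backslash G$. Crossing $e_j$ from left to right leads from the sheet $\sigma$ to the sheet $\sigma g_j$. The stabilizers of the sheets are the conjugates of $H$. Therefore $H$ is forbidden if and only if, for some $i\geq 1$, there is a sheet which is fixed by $K_i$ and moved by every element of $Y_i$.

If a subset $Z\subset\Sigma$ meets only arcs $e_j$ whose labels fix $\sigma$, then it has a homeomorphic lift which stays in the closure of the sheet $\sigma$. We denote this lift by $Z^\sigma$. For example $Q^\sigma$, $b^\sigma$ and $\beta_j^\sigma$ are defined for every $\sigma$. We write $\psi^\sigma$ for the copy of $\psi$ in $Q^\sigma$.

\begin{proposition}\label{prop: nonfillable}
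If $H$ is forbidden, then $M(\Sigma_H,\widetilde\varphi)$ is not weakly fillable.
\end{proposition}

\begin{proof}
Let $\sigma$ be fixed by $K_i$ and moved by every element of $Y_i$, and write $u=u_i$. The lift $P_i^\sigma$ is defined. Put $\delta=p_u^\sigma$. Let $(\widehat\Sigma,\widehat\varphi)$ be obtained from $(\Sigma_H,\widetilde\varphi)$ by capping off the circles $p_j^\sigma$ with $j\in J_i-\{u\}$. For a curve $z$ occurring in \eqref{eq: phi}, let $\nu(z)$ be the number of its lifts which are parallel to $\delta$ in $\widehat\Sigma$. The lift $a_i^\sigma$ shows that $\nu(a_i)\geq1$. We claim that $\nu(z)=0$ for all the other curves.

Suppose that a lift of $z$ is parallel to $\delta$ in $\widehat\Sigma$. Then it bounds a subsurface of $\Sigma_H$ together with $\delta$ and some of the capped circles. Projecting to $\Sigma$, we get
\[
\pm[z]=[p_u]+\sum_{j\in I}[p_j]\ \in H_1(\Sigma;\Z)
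\]
for some $I\subset J_i-\{u\}$. The classes $[p_j]$, $j\in J$, are linearly independent, as one sees by intersecting with the arcs $e_j$. A non-separating curve does not lie in their span. The curves $s_{i',y}$ are null-homologous, and the curves $a_{i'}$ and $a_{i',y}$ have class $\pm\sum_{j\in J_{i'}}[p_j]$. Hence $z$ is $a_i$ or $a_{i,y}$ with $y\in Y_i$.

To exclude $a_{i,y}$, let $\gamma=\gamma_{i,y}$ and consider the arc $\lambda=t_\gamma(\mu_i)$ from $p_u$ to $p_{u+1}$. It is disjoint from $a_{i,y}=t_\gamma(a_i)$. By (G), it is homotopic relative to its ends to $\mu_i$ with one circuit of $\gamma$ inserted. So its lift starting on $\delta$ ends on $p_{u+1}^{\sigma'}$, where $\sigma'=\sigma y^{\pm1}\neq\sigma$. This circle is different from $\delta$ and has not been capped off. Thus $\widehat\Sigma$ contains an arc from $\delta$ to another boundary component which misses every lift of $a_{i,y}$. No such lift can be parallel to $\delta$, and the claim follows.

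Each of the $L$ factors of $\varphi$ gives a product of powers of twists along disjoint curves in $\widehat\Sigma$. The total exponent of $t_{a_i}$ in \eqref{eq: phi} is at most $L-m=-L$. By (C1), (C2) and the claim,
\[
c(\widehat\varphi,\delta)\leq -L\,\nu(a_i)+(L-1)<0 .
\]
By (C3), $M(\widehat\Sigma,\widehat\varphi)$ is overtwisted, hence not weakly fillable. Theorem \ref{thm: cap} completes the proof.
\end{proof}

Let $\rho'$ be the restriction of $\rho$ to $\pi_1(\Sigma_H)$ if all the $Y_i$ are empty, and the trivial homomorphism otherwise. On $\Sigma_H$ we use the relation $\succeq$ defined by $\rho'$.

\begin{proposition}\label{prop: fillable}
If $H$ is not forbidden, then $\widetilde\varphi\succeq1$.
\end{proposition}

\begin{proof}
Except for the $s_{i,y}$, the curves in \eqref{eq: phi} are homologically non-trivial, so their lifts are admissible. The curves $s_{i,y}$ occur only when $\rho'$ is trivial, and then every right-handed twist is $\succeq1$ by Section \ref{sec: OB}. Hence deleting right-handed twists from the lift of any subword of \eqref{eq: phi} makes it smaller.

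Let $\A$ be the set of all lifts of $a_1,\dots,a_n$. These curves are disjoint. For $\mathcal B\subset\A$, put $T(\mathcal B)=\prod_{a\in\mathcal B}t_a^m$. The lift of $t_{a_1}^{-m}\cdots t_{a_n}^{-m}$ is $T(\A)^{-1}$.

\smallskip
\noindent\textit{Lifts which change sheets.}
Fix $i\geq1$ and $j\in J_i$, and write $\beta=\beta_j$. For a sheet $\sigma$, let $a(\sigma)$ be the lift of $a_i$ which is in the sheet $\sigma$ immediately to the left of $e_j$. Put $\A_j=\{a(\sigma)\mid\sigma g_j\neq\sigma\}$. We show that
\begin{equation}\label{eq: w}
\widetilde w_j^{\,3}\succeq T(\A_j).
\end{equation}
By (B), the curve $a(\sigma)$ meets the preimage of $\beta$ in exactly two points, one on $\beta^\sigma$ and one on $\beta^{\sigma g_j}$. If $\sigma g_j\neq\sigma$, then $\beta^\sigma$ meets each of $b^\sigma$ and $a(\sigma)$ once. Lemma \ref{lem: absorb} and two applications of Lemma \ref{lem: move} give
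\[
w(\sigma):=t_{\beta^\sigma}t_{a(\sigma)}t_{b^\sigma}t_{\beta^\sigma}\psi^\sigma\succeq t_{a(\sigma)}^m .
\]
The curves in the word $w(\sigma)$ lie in $a(\sigma)\cup\beta^\sigma\cup Q^\sigma$. For distinct sheets $\sigma$ and $\sigma'$ these sets are disjoint unless $\sigma'=\sigma g_j^{\pm1}$. The sheets moved by $g_j$ form cycles, so we can divide them into three classes, none of which contains both $\sigma$ and $\sigma g_j$. If $\Omega$ is one of the classes, then $\prod_{\sigma\in\Omega}w(\sigma)$ is obtained from $\widetilde w_j$ by deleting twists and commuting twists along disjoint curves. Hence $\widetilde w_j\succeq\prod_{\sigma\in\Omega}t_{a(\sigma)}^m$. Multiplying the three inequalities gives \eqref{eq: w}.

\smallskip
\noindent\textit{Lifts which stay in one sheet.}
Fix $i\geq1$ and $y\in Y_i$, so that $\rho'$ is trivial, and write $\gamma=\gamma_{i,y}$, $s=s_{i,y}$ and $a'=a_{i,y}$. Let $\Omega$ be the set of sheets fixed by both $K_i$ and $y$, and put $\A_{i,y}=\{a_i^\sigma\mid\sigma\in\Omega\}$. We show that
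\begin{equation}\label{eq: v}
\widetilde v_{i,y}\succeq T(\A_{i,y}).
\end{equation}
Let $Z$ be a regular neighborhood of $a_i\cup\gamma\cup b$ containing $a'$ and $s$. By (G), the lift $Z^\sigma$ is defined for each $\sigma\in\Omega$, and these lifts are disjoint. In $Z^\sigma$ we have the chain relation $t_{s^\sigma}=(t_{\gamma^\sigma}t_{b^\sigma})^6$ and the equality $a'^{\sigma}=t_{\gamma^\sigma}(a_i^\sigma)$. Therefore
\[
t_{a'^{\sigma}}^m\,t_{s^\sigma}\succeq t_{a'^{\sigma}}^m\,t_{\gamma^\sigma}=t_{\gamma^\sigma}\,t_{a_i^\sigma}^m\succeq t_{a_i^\sigma}^m .
\]
The product of the left-hand sides over $\sigma\in\Omega$ is obtained from $\widetilde v_{i,y}$ by deleting and commuting twists as before. This proves \eqref{eq: v}.

\smallskip
Now let $a$ be any lift of $a_i$, $i\geq 1$. If $a$ changes sheets when it crosses some $e_j$, then $a\in\A_j$. Otherwise $a=a_i^\sigma$ for a sheet $\sigma$ fixed by all the labels of $J_i$, hence by $K_i$. Since $H$ is not forbidden, some $y\in Y_i$ fixes $\sigma$, and $a\in\A_{i,y}$. Thus the sets $\A_j$ and $\A_{i,y}$ cover $\A$. By \eqref{eq: w} and \eqref{eq: v},
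\[
\widetilde\varphi\succeq\Bigl(\prod_jT(\A_j)\Bigr)\Bigl(\prod_{i,y}T(\A_{i,y})\Bigr)T(\A)^{-1}\succeq1 .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Take $M=M(\Sigma,\varphi)$ as in Section \ref{sec: construction}. It is hyperbolic and universally tight by Proposition \ref{prop: hyp}. By Lemma \ref{lem: lift}, $\rho$ induces a surjection $\pi_1(M)\to G$, and $M_H=M(\Sigma_H,\widetilde\varphi)$. Part (1) is Proposition \ref{prop: nonfillable}. If $H$ is not forbidden, Proposition \ref{prop: fillable} writes $\widetilde\varphi$ as a product of right-handed twists along admissible curves. Let $W_H$ be the corresponding Lefschetz fibration, which is a Stein filling of $M_H$. If all the $Y_i$ are empty, then its vanishing cycles lie in the kernel of $\rho$, so $\rho$ factors through $\pi_1(W_H)$.
\end{proof}

The pair $(\emptyset,\{1\})$, where $1$ is the identity element, forbids no subgroup. We use it in the next two proofs if the list of pairs would otherwise be empty.

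\begin{proof}[Proof of Theorem \ref{thm: finite}]
Apply Theorem \ref{thm: general} to the pairs $(K,G-K)$, where $K$ runs over the subgroups not in $\F$. The forbidden subgroups are exactly these. The covering associated with the trivial subgroup is closed, hyperbolic and universally tight. The deck group $G$ acts freely on it, preserving the contact structure, and the quotient by $H$ is $(M_H,\xi_H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cyclic}]
Let $G=\Z$. Among the subgroups $d\Z$ with $d\geq1$, the pair $(\{e\},\{1,\dots,e-1\})$ forbids exactly $e\Z$, and the pair $(\emptyset,\{1,\dots,e\})$ forbids exactly those with $d>e$. Hence finitely many pairs forbid exactly the subgroups $d\Z$ with $d\notin A$, and Theorem \ref{thm: general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: equivariant}]
The conditions are necessary, since we can restrict an action on a filling to a subgroup, and we can change the identification of the boundary by an element of $G$.

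Conversely, suppose that they hold. Apply Theorem \ref{thm: general} to the group $G\times\Z/2$ and the pairs $(K,\emptyset)$, where $K$ runs over its subgroups not in $\F$. The extra factor only makes this list non-empty. A subgroup of $G$ is forbidden if and only if it is not in $\F$. Let $M'$ be the covering associated with the trivial subgroup, with its free action of $G$.

If $H\in\F$, then the covering $M'\to M_H$ extends to a regular covering $W'\to W_H$ with deck group $H$. A finite covering of a Stein domain is a Stein domain, so $W'$ is the required filling.

Let $H\notin\F$, and suppose that its action extends to a symplectic action on a weak filling $W'$. Then $W'/H$ is a symplectic orbifold which weakly fills $M_H$, and its singular set lies in the interior. A closed symplectic $4$-orbifold can be turned into a symplectic manifold by a modification in an arbitrarily small neighborhood of its singular set (Chen \cite{Ch}, Mart\'in-Merch\'an and Rojo \cite{MR}). Attach a symplectic cap \cite{El3} to the boundary of $W'/H$, apply this result, and remove the cap. We obtain a weak filling of $M_H$, which contradicts Theorem \ref{thm: general}.
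\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: real}]
For $n\geq4$, let $D_n$ be a disk with $n$ holes, with outer boundary $\delta_0$ and inner boundary circles $\delta_1,\dots,\delta_n$. Let $z$ be a curve enclosing exactly the first two holes. We arrange that a reflection $r$ of $D_n$ exchanges $\delta_1$ and $\delta_2$ and preserves $z$ and each of the other boundary circles. Put
\[
\varphi_n=t_{\delta_0}\,t_{\delta_1}^{n-2}\,t_{\delta_2}^{n-2}\,t_{\delta_3}\cdots t_{\delta_n}\,t_z^{-1}.
\]
With symmetric representatives of the twists we have $r\varphi_nr=\varphi_n^{-1}$. Hence the map $(t,q)\mapsto(1-t,r(q))$ of $[0,1]\times D_n$ induces an involution $\iota$ of $M(D_n,\varphi_n)$, which exchanges the binding components $B_1$ and $B_2$ corresponding to $\delta_1$ and $\delta_2$. This is a real open book decomposition. By \cite{OS2}, it supports a contact structure for which $\iota$ is a real structure.

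The daisy relation (see \cite{EMV} and \cite{PV}) writes $t_{\delta_1}^{n-2}t_{\delta_0}t_{\delta_2}t_{\delta_3}\cdots t_{\delta_n}$ as a product of $n$ right-handed twists, along curves each of which cuts off $\delta_1$ and one other boundary circle. After a conjugation, one of these curves is $z$. Hence $\varphi_n$ is a product of right-handed twists, and $M(D_n,\varphi_n)$ is Stein fillable.

Let $W$ be any weak filling. By Theorem \ref{thm: planar}, it is a blow-up of the Lefschetz fibration of a positive factorization of $\varphi_n$. Call the set of holes enclosed by a vanishing cycle its \textit{block}, and count blocks with multiplicity. As observed by Plamenevskaya and Van Horn-Morris \cite{PV}, the number of twists enclosing a given hole, or a given pair of holes, counted with signs, depends only on the mapping class. We read these numbers from the definition of $\varphi_n$:
\begin{itemize}
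\item each of the holes $1$ and $2$ lies in $n-2$ blocks, and each hole in $\Lambda=\{3,\dots,n\}$ lies in two blocks, and
\item no block contains both $1$ and $2$, and every other pair of holes lies in exactly one block.
\end{itemize}
So each $j\in\Lambda$ lies in one block containing $1$, in one block containing $2$, and in no other. The blocks containing $1$ define an equivalence relation $\sim_1$ on $\Lambda$, and those containing $2$ define another, $\sim_2$. Two distinct elements of $\Lambda$ are related by exactly one of them.

Suppose that $3\sim_14$. If some $j\in\Lambda$ were not in this class, then $3\sim_2j\sim_24$, which is impossible. Hence $\{1\}\cup\Lambda$ is a block. The remaining blocks must then be the sets $\{2,j\}$ with $j\in\Lambda$ and $n-3\geq1$ copies of $\{1\}$. The group $H_1(W;\Z)$ is generated by the classes of the binding components $B_1,\dots,B_n$, with one relation $\sum_{j\in S}[B_j]=0$ for each block $S$. Therefore $[B_1]=0$, while $[B_2]$ generates $H_1(W;\Z)\cong\Z/(n-2)\neq0$. If instead $3\sim_24$, the same holds with $1$ and $2$ exchanged.

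In either case exactly one of $B_1$ and $B_2$ is null-homologous in $W$. Since $\iota$ exchanges them, it has no continuous extension $W\to W$. Finally, the first homology groups of the fillings distinguish the contact manifolds $M(D_n,\varphi_n)$ for different $n$.
\end{proof}

\end{document}
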